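\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Efficient Indexing of Unlabeled Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that graphs of bounded treewidth can be ranked and unranked {\em up to isomorphism} in deterministic polynomial time. Fix $k$ and a property $\varphi$ expressible in counting monadic second-order logic, and let $\G_n$ be the set of isomorphism classes of $n$-vertex graphs of treewidth at most $k$ that satisfy $\varphi$. We compute a bijection between $\{1,\ldots,|\G_n|\}$ and $\G_n$, in both directions, in time $\poly(n)$. These graphs can therefore be encoded in exactly $\lceil\log_2|\G_n|\rceil$ bits, which removes the lower-order term from the known optimal encodings.

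The method comes from the necklace algorithm of Kopparty, Kumar and Saks, which counts the orbits having a representative below a given string. To apply it, we decompose a graph canonically into thin parts that can be read like necklaces, and we show that a search for patterns in such parts needs only polynomially many states.
\end{abstract}

\section{Introduction}

For an integer $k\ge1$, consider the graphs on $n$ vertices of treewidth at most $k$, with isomorphic graphs regarded as equal. There are exponentially many. We would like to number them $1,2,3,\ldots$, without gaps or repetitions, so that one can pass from a number to its graph and back in time $\poly(n)$. Our main result is that this can be done for every fixed $k$, with no randomness and no advice. The same holds for every subclass definable in monadic second-order logic, such as the connected, Hamiltonian, $3$-colorable or planar members of the class.

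The difficulty is that a graph has no distinguished place from which to start describing it. This is already so for a cycle with colored vertices, where the problem is essentially that of numbering {\em necklaces}, the classes of strings under rotation. Kopparty, Kumar and Saks~\cite{KKS} and, independently, Kociumaka, Radoszewski and Rytter~\cite{KRR} solved that problem. We show that their idea reaches all graphs of bounded treewidth.

\subsection{The indexing problem for isomorphism classes}

We use the terminology of~\cite{KKS}. Let $\G_n$ be a set of isomorphism classes of $n$-vertex graphs. An {\em indexing algorithm} receives $n$ and $j$. It outputs a graph from the $j$th class of $\G_n$, in some fixed order, or reports that $j>|\G_n|$. A {\em reverse-indexing algorithm} receives a graph and outputs the position of its class, or reports that the class is not in $\G_n$. Our two algorithms use the same order, so they are an unranking and ranking pair.

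Our classes are defined in {\em counting monadic second-order logic} (CMSO). This logic quantifies over vertices, edges, and sets of either, and can test the size of a set modulo a fixed integer.

\subsection{Indexing, counting and compression}

An indexing algorithm can be used to count $\G_n$, to list it starting from any position, and to sample from it uniformly. No general converse is known. As~\cite{KKS} stresses, Burnside's lemma counts orbits without saying which orbit is the $j$th. A canonical labeling algorithm is not enough either. It assigns one string to each class, but indexing has to close up the gaps between these strings.

Closing the gaps is also what separates exactly optimal compression from asymptotically optimal compression. The study of short encodings of unlabeled graphs goes back to Tur\'an~\cite{Turan}. The best general schemes for sparse classes use $(1+o(1))\log_2|\G_n|$ bits. An indexing and its inverse achieve the minimum itself.

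\subsection{Main results}

\begin{theorem}\label{thm:main}
Fix an integer $k\geq 1$ and a CMSO sentence $\varphi$. Let $\G_n$ be the set of isomorphism classes of $n$-vertex graphs of treewidth at most $k$ that satisfy $\varphi$. There are deterministic, mutually inverse indexing and reverse-indexing algorithms for $\G_n$ that run in time $\poly(n)$.
\end{theorem}

The theorem also holds over large alphabets. Directed cycles then give back the necklace theorem of~\cite{KKS}.

\begin{theorem}\label{thm:large}
Theorem~\ref{thm:main} holds for directed graphs whose vertices carry symbols from $\{1,\ldots,q\}$, with running time $\poly(n,\log q)$. Here isomorphisms preserve symbols, $\varphi$ does not refer to symbols, and treewidth is that of the underlying graph.
\end{theorem}

As an application, we obtain encodings of exactly minimum length for all these classes. They include every minor-closed class that omits some planar graph. The exponent of our running time depends on $k$ and $\varphi$ and is very large, so the algorithms are not meant to be practical.

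\subsection{Related work}

After~\cite{KKS,KRR}, ranking algorithms were found for bracelets~\cite{ADGP1}, multidimensional necklaces~\cite{ADGP2} and binary unlabelled necklaces~\cite{Adamson}. In these problems a fixed group of polynomial size acts on strings. In ours, the underlying graph varies and may have exponentially many automorphisms. Unlabeled trees can be handled by the classical recursive method~\cite{NW,Wilf}, and unlabeled outerplanar graphs were counted in~\cite{BFKV}. Canonical forms for bounded treewidth are computable in fixed-parameter time~\cite{LPPS} and in logarithmic space~\cite{ES}. We know of no earlier polynomial-time indexing of the unlabeled graphs of treewidth at most $k$ for general $k$.

Encodings that are optimal up to lower-order terms are given in~\cite{HKL,BF,Lu}, and specifically for small treewidth in~\cite{FK}. The scheme of Lu~\cite{Lu} covers all nontrivial proper minor-closed classes, runs in linear time and supports fast queries. We improve on these results only in the length of the encoding.

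Several of our tools are borrowed. The closure of Section~\ref{sec:closure} follows the idea of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS} of taking the union of all extreme minimum separators. Lemma~\ref{lem:thin} is a local relative of the theorem of DeVos and Mohar~\cite{DM} that vertex-transitive graphs with small separations are ring-like. Its proof uses averaging in the manner of~\cite{CS}, and a packing argument like the one for carets in~\cite{BFT}. Lemma~\ref{lem:signature} is an analogue for graphs of the string-matching automaton of~\cite{KMP}. It rests on the known anti-isolation lemma (see~\cite{PW}).

\paragraph{Recent work on labeled graphs.}
Zou, Wang, Chang, Wang and Ku\v{z}elka~\cite{ZWCWK} count and sample {\em labeled} graphs of bounded treewidth with a monadic second-order property, in fixed-parameter time. Like us, they verify a choice of separators by a logical sentence and group graphs by logical type. Their recursion always selects the vertex with the least label. An unlabeled graph offers no such vertex, and most of this paper is about replacing that step.

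\subsection{Organization of the paper}

Section~\ref{sec:codes} assigns a code to each graph and reduces indexing to a counting problem. Section~\ref{sec:count} solves the counting problem and proves both theorems. Section~\ref{sec:enc} gives the application to encodings, and Section~\ref{sec:open} lists open problems. Appendix~\ref{sec:thin} proves a geometric lemma used in Section~\ref{sec:codes}.

\section{Indexing graphs of bounded treewidth}\label{sec:codes}

\subsection{Strategy for the algorithm}

We will give each class in $\G_n$ a binary string, its {\em code}, so that no code is a prefix of another. A threshold string $x$ is always regarded as followed by infinitely many zeros. We write $c<x$ if, at the first position where they differ, $c$ has a $0$ and $x$ has a $1$. Let $\C_x$ be the set of classes in $\G_n$ whose code is less than $x$. The following reduction is the one used in~\cite{KKS}.

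\begin{lem}\label{lem:reduction}
Suppose that codes have length at most $\ell=\poly(n)$, and can be computed and decoded in polynomial time. If $|\G_n|$ and $|\C_x|$ can be computed in polynomial time, then $\G_n$ can be indexed and reverse-indexed in polynomial time.
\end{lem}
\begin{proof}
The class with code $c$ receives index $|\C_c|+1$. For $j\le|\G_n|$, the largest $x\in\{0,1\}^\ell$ with $|\C_x|<j$ is the $j$th code followed by ones. Binary search finds it.
\end{proof}

A necklace is below $x$ if {\em some} rotation is below $x$. This happens when the necklace contains a prefix of $x$ followed by a symbol that is too small. The insight of~\cite{KKS} is that a small automaton can detect this, without ever finding the least rotation.

We arrange for the same thing to happen in a graph. We find a canonical set of vertices, the {\em core}, which is so thin that a breadth-first search from any of its vertices has layers of bounded size. The parts of the graph hanging from the core are treated as letters of an exponentially large alphabet. The code is the least string read by such a search. The condition ``code less than $x$'' then says that the core contains one of polynomially many patterns.

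Three things must be shown.
\begin{enumerate}
\item The choice of all the nested cores can be verified with $O(\log n)$ bits of information about each part (Sections~\ref{sec:closure}--\ref{sec:pieces}).
\item The search for patterns needs only polynomially many states (Section~\ref{sec:signature}).
\item Cores can be counted up to isomorphism (Section~\ref{sec:burnside}).
\end{enumerate}

\subsection{Notation and preliminaries}

Constants and $O(\cdot)$ terms may depend on $k$ and $\varphi$. We write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. We write $\Ball(v,i)$ and $\Sph(v,i)$ for the sets of vertices at distance at most $i$, and exactly $i$, from $v$.

A {\em boundaried graph} has a distinguished independent set of vertices, its {\em boundary}. The other vertices form its {\em interior}, and their number is its {\em size}. Subsets of the interior may be distinguished as {\em marks}. If the boundary is ordered, the {\em type} of the graph is the set of CMSO sentences with quantifier rank and moduli at most $\kappa$ that it satisfies, where boundary vertices are named by constants. We will write down finitely many sentences, none depending on $\kappa$, and we take $\kappa$ large enough for all of them.

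\begin{fact}[\cite{Courcelle,CE}]\label{fact:types}
For a bounded number of marks and boundary vertices there are finitely many types. If a part of a graph, attached along its boundary, is replaced by a part of the same type, the type of the whole does not change. The type of a graph of bounded treewidth can be computed in polynomial time.
\end{fact}

One graph of each type is built into the algorithm.

\begin{fact}\label{fact:tw}
For fixed $k$, having treewidth at most $k$ is expressible in CMSO (by~\cite{RS20}) and decidable in linear time~\cite{Bodlaender}. Such a graph on $m$ vertices has at most $km$ edges. For each integer $\mu\ge1$, it has a set of at most $(k+1)m/\mu$ vertices whose removal leaves components of at most $\mu$ vertices.
\end{fact}

For the last statement, repeatedly take a lowest node of a rooted tree decomposition whose subtree holds more than $\mu$ remaining vertices, remove its bag, and set the subtree aside.

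\begin{fact}[\cite{Luks}]\label{fact:luks}
Isomorphism of colored graphs of bounded degree is decidable in polynomial time.
\end{fact}

\begin{fact}[Important cuts, {\cite[Chapter 8]{Cygan}}]\label{fact:cuts}
Let $u,z$ be distinct vertices of a graph and let $d\geq0$. Consider the vertex sets that contain $u$, avoid $z$, and have at most $d$ edges leaving them. There are at most $4^d$ such sets with the property that every connected such set is contained in one of them.
\end{fact}

\subsection{Closing a set of vertices}\label{sec:closure}

A {\em separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its {\em separator} is $L\cap R$, and its {\em order} is $|L\cap R|$. It is an $(A,A')$-separation if $A\subseteq L$ and $A'\subseteq R$.

The meet $(L\cap L',R\cup R')$ and join $(L\cup L',R\cap R')$ of two separations are separations, and their orders have the same sum as the original two. Hence among the $(A,A')$-separations of minimum order there is a {\em leftmost} one, with $L$ least and $R$ greatest.

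\begin{definition}
For $Y\subseteq V(G)$, let $\cl_k(Y)$ be the union of the separators of the leftmost minimum $(A,A')$-separations, over all $A,A'\subseteq Y$ for which the minimum order is at most $k+1$.
\end{definition}

Taking $A=A'=\{y\}$ shows that $Y\subseteq\cl_k(Y)$. The closure is preserved by isomorphisms and is definable in CMSO.

\begin{lem}\label{lem:closure}
For every $k$ there is a constant $a\geq2$ such that the following hold whenever $G$ has treewidth at most $k$ and $Y\subseteq V(G)$.
\begin{enumerate}
\item[(a)] Every component of $G-\cl_k(Y)$ has at most $a$ neighbors.
\item[(b)] For every $Z\subseteq V(G)$, at most $a(|Z|+1)$ vertices of $\cl_k(Y)$ lie in components of $G-Z$ that avoid $Y$. In particular, $|\cl_k(Y)|\le|Y|+a(|Y|+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We make two claims. The first is that if $U\cap Y=\emptyset$ and $|N(U)|\le3k+3$, then $U$ contains at most $f=(k+1)3^{3k+3}$ vertices of $\cl_k(Y)$.

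Take two of the separations that define $\cl_k(Y)$, and suppose that they agree on $N(U)$. Exchanging their restrictions to $U$ gives separations for the same two pairs $(A,A')$, since $U$ avoids $Y$. The total order is unchanged, so both new separations are minimum. Both old ones are leftmost, so they agree on $U$. There are at most $3^{3k+3}$ behaviors on $N(U)$, and the claim follows.

The second claim is that every $Z$ lies in a set $Z^+\subseteq\cl_k(Z)$ with $|Z^+|\le(2k+3)|Z|$ and the following property. The components of $G-Z^+$ can be divided into at most $2|Z|+1$ groups, and the union of each group has at most $3k+3$ neighbors.

This is trivial for empty $Z$. Otherwise, take a rooted binary tree decomposition in which each $z\in Z$ is assigned its own leaf. It gives a binary tree with leaf set $Z$ such that, for the set $Z_t$ of leaves below any node $t$, there is a $(Z_t,Z\setminus Z_t)$-separation of order at most $k+1$. Let $(L_t,R_t)$ be the leftmost minimum one, with separator $S_t$. Put $Z^+=Z\cup\bigcup_tS_t$.

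If $Z_u\subseteq Z_t$, the meet and join of $(L_u,R_u)$ and $(L_t,R_t)$ are separations for $u$ and for $t$, respectively. Both must be minimum, so $L_u\subseteq L_t$ and $R_t\subseteq R_u$. If $Z_u$ and $Z_t$ are disjoint, the same argument with $(R_t,L_t)$ gives $L_u\subseteq R_t$.

At the root the order is $0$ and the left side contains $Z^+$. So the components of $G-Z^+$ outside that side have no neighbors. They form one group. Assign each other component $Q$ to a lowest node $t$ with $Q\subseteq L_t$. Then $N(Q)\subseteq L_t$, and $N(Q)\subseteq R_{t'}$ for each child $t'$ of $t$. By the inclusions above, every vertex of $Z^+$ lies in $R_t$, or in $L_{t'}$ for a child $t'$, or is the leaf $t$ itself. Thus $N(Q)$ is contained in the union of $S_t$ and the two sets $S_{t'}$, or in $S_t\cup\{t\}$ if $t$ is a leaf. This proves the second claim.

For (a), take $Z=Y$. A component of $G-\cl_k(Y)$ lies in a component $Q$ of $G-Y^+$, and its neighbors lie in $N(Q)\cup(Q\cap\cl_k(Y))$. For (b), the vertices in question lie in $Z^+$ or in components of $G-Z^+$ that avoid $Y$. Apply the first claim to the union of such components in each group. The constant $a=2f+3k+3$ works.
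\end{proof}

\subsection{Thinning a set of vertices}

Fix the constant $a$ of Lemma~\ref{lem:closure}. A {\em piece} is a boundaried graph of treewidth at most $k$ whose interior $D$ is nonempty and connected, and whose boundary $B$ satisfies $B=N(D)$ and $|B|\le a$.

For nonempty $Y\subseteq D$, put $X=\cl_k(B\cup Y)\setminus B$. Let $T$ be the graph on $X$ in which two vertices are adjacent if they are adjacent in the piece, or both have a neighbor in one component of $D-X$. Then $T$ is connected, and $|X|\le a'|Y|$ with $a'=(a+1)(a+2)$. Also $T$ has treewidth at most $k_1=(k+1)a$. To see this, take a tree decomposition of the piece, delete $B$, and replace each vertex of a component $Q$ of $D-X$ by $N(Q)\cap X$.

We want $T$ to be thin. If it is not, we will find a smaller set to use in place of $Y$. The following lemma, proved in Appendix~\ref{sec:thin}, tells us when to stop. The {\em $r$-view} of $y\in Y$ is the subgraph of $T$ induced on $\Ball(y,r)$, with $y$ and the vertices of $Y$ distinguished.

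\begin{lem}\label{lem:thin}
For all $\Delta\ge2$ and $k_1,s\geq1$ there are $r$ and $w$ with the following property. Let $T$ be a connected graph of maximum degree at most $\Delta$ and treewidth at most $k_1$. Suppose that every vertex is within distance $s$ of a set $Y$, and that all vertices of $Y$ have isomorphic $r$-views. Then $|\Sph(u,i)|\le w$ for all $u$ and $i$.
\end{lem}

Put $n_0=4a(a+1)$, $\Delta=4k_1a'$ and $s=4(a+1)(k_1+1)a'$. Take $r$ and $w$ from the lemma, with $w\ge a'n_0$. Fix an order on the finitely many $r$-views of degree at most $\Delta$.

\begin{definition}
The set $\Phi(Y)\subseteq X$ is given by the first rule that applies. Degrees and distances refer to $T$.
\begin{enumerate}
\item If $|Y|\le n_0$, it is empty.
\item If some vertex has degree more than $\Delta$, it is the set of such vertices.
\item If some vertex has distance at least $s$ from $Y$, it is the set of such vertices.
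\item If two vertices of $Y$ have different $r$-views, let $\alpha$ be the first view that occurs. Then $\Phi(Y)$ consists of the $y\in Y$ with view $\alpha$ that are within distance $2s$ of a vertex of $Y$ with another view.
\item Otherwise it is empty.
\end{enumerate}
\end{definition}

The relation $Y'=\Phi(Y)$ is expressible in CMSO.

\begin{lem}\label{lem:phi}
There is a constant $\rho<1$ such that $|\Phi(Y)|\le\rho|Y|$. If $\Phi(Y)$ is empty, then every sphere of $T$ has at most $w$ vertices.
\end{lem}
\begin{proof}
Under rule 2, $|\Phi(Y)|\le2k_1|X|/\Delta\le|Y|/2$.

Under rule 3, choose $Z\subseteq X$ with $|Z|\le(k_1+1)|X|/s$ such that the components of $T-Z$ have at most $s$ vertices. If $v\in\Phi(Y)\setminus Z$, the component of $v$ in $T-Z$ avoids $Y$. Hence so does its component in $D-Z$. Apply Lemma~\ref{lem:closure}(b) to the sets $B\cup Y$ and $B\cup Z$. It gives $|\Phi(Y)|\le|Z|+a(|Z|+a+1)\le|Y|/2$.

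Under rule 4, each vertex of $\Phi(Y)$ is within distance $2s$ of $Y\setminus\Phi(Y)$. So $|\Phi(Y)|\le\Delta^{2s+1}(|Y|-|\Phi(Y)|)$. We can therefore take $\rho=\Delta^{2s+1}/(\Delta^{2s+1}+1)$.

The set in rule 4 is nonempty. Indeed, assign to each vertex a nearest vertex of $Y$. Since $T$ is connected, some two adjacent vertices are assigned one vertex with view $\alpha$ and one with another view. Thus $\Phi(Y)$ is empty only under rule 1, where $|X|\le w$, or under rule 5, where Lemma~\ref{lem:thin} applies.
\end{proof}

\subsection{Pieces, bundles and skeletons}\label{sec:pieces}

We will iterate $\Phi$, cut out the resulting set $X$, and recurse. Restarting the iteration in every part would leave too much history to verify. Instead, each part continues from the last set of its parent that meets it.

Put $\Lambda=\lceil\log_{1/\rho}n\rceil$. From now on a piece carries marks $Y_0,\ldots,Y_\Lambda\subseteq D$ with $Y_0=D$, and we put $Y_{\Lambda+1}=\emptyset$. Its {\em level} is the largest $t$ with $Y_t\ne\emptyset$.

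To {\em refine} the piece, set $Y_{t+1}=\Phi(Y_t)$, $Y_{t+2}=\Phi(Y_{t+1})$, and so on, until $\Phi(Y_{t^*})$ is empty. The refinement {\em fails} if it would need an index above $\Lambda$. The {\em core} is $X=\cl_k(B\cup Y_{t^*})\setminus B$. Each component $Q$ of $D-X$ gives a {\em child}: the piece with interior $Q$, boundary $N(Q)$, and the refined marks restricted to $Q$.

A piece is {\em admissible} if its refinement does not fail and all its children are admissible. A {\em bundle} is a union of zero or more admissible pieces with the same boundary and disjoint interiors. An {\em object} is an admissible piece or a bundle, of size at most $n$. It is {\em ordered} if its boundary is ordered. Isomorphisms of ordered objects respect this order and the marks.

\begin{lem}\label{lem:top}
An $n$-vertex graph of treewidth at most $k$, with $Y_0$ its vertex set and all other marks empty, is a bundle with empty boundary.
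\end{lem}
\begin{proof}
The inequalities $|Y_i|\le\rho^in$ hold at the start. They survive refinement by Lemma~\ref{lem:phi}, and they pass to children. So no refinement fails.
\end{proof}

The {\em state} of an ordered object consists of its size and, for each $i\le\Lambda$, its type with respect to the two marks $Y_i,Y_{i+1}$. There are $n\cdot2^{O(\Lambda)}=\poly(n)$ states.

A {\em letter} on a set $e$ of at most $a$ vertices consists of a {\em flag} and a bundle with boundary $e$. The bundle is taken up to isomorphisms that fix $e$ pointwise. If $|e|=1$, the flag lists the marks of the vertex. If $|e|=2$, it is a bit saying whether $e$ is an edge. Otherwise it is empty. The set $e$ is {\em active} if its bundle is nonempty or its flag contains a $1$.

A {\em skeleton} on $(X,B)$ puts a letter on each set $e\subseteq X\cup B$ that meets $X$ and has $|e|\le a$. Its {\em graph} $T$ joins two vertices of $X$ if they lie in a common active set. Its {\em expansion} is the marked graph with boundary $B$ obtained by attaching all the bundles and obeying the flags. Its {\em profile} consists of the size of the expansion and, for each $i\leq\Lambda$, the type of the expansion with respect to $Y_i,Y_{i+1},X$. By Fact~\ref{fact:types}, the profile depends on the bundles only through their states.

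A refined admissible piece has a skeleton on its core: the bundle on $e$ consists of the children with boundary $e$. The graph of this skeleton is the graph $T$ of Lemma~\ref{lem:phi}, so its spheres have at most $w$ vertices.

Call a skeleton {\em valid for $t$} if its expansion is a piece with $Y_t\neq\emptyset$, and for some $t^*\ge t$ the following hold:
\[
Y_{i+1}=\Phi(Y_i)\ne\emptyset\ \ (t\le i<t^*),\qquad \Phi(Y_{t^*})=\emptyset,\qquad Y_i=\emptyset\ \ (i>t^*),\qquad X=\cl_k(B\cup Y_{t^*})\setminus B.
\]

\begin{lem}\label{lem:skeleton}
Taking the skeleton is a bijection, on isomorphism classes, from admissible pieces of level $t$ with boundary $B$ to skeletons valid for $t$. It commutes with permutations of $B$. The profile of a skeleton determines whether it is valid for $t$, and if so, the state of the corresponding piece.
\end{lem}
\begin{proof}
The inverse map takes the expansion and erases the marks above $t$. Validity says that refining this piece restores the erased marks and gives the core $X$. Its children are then the pieces in the letters, which are admissible. Each condition of validity is a sentence about $X$ and two consecutive marks. Erasing a mark changes a type in a determined way.
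\end{proof}

\subsection{The codes}

We define an {\em ordered code} for each ordered object, by induction on size. The {\em code} of an object is its least ordered code over all orderings of the boundary. The {\em twist} of an ordered object is the set of permutations of its boundary that turn its ordered code into its code. There are $O(1)$ possible twists. All numbers below are written with a fixed width of $O(\log n)$ bits.

\paragraph{Bundles.} Go through the distinct codes $c$ of the pieces of the bundle, in increasing order. For each, write the bit $1$, then $c$, and then, for each twist, the number of pieces with code $c$ and that twist. Finish with the bit $0$.

\paragraph{Pieces.} A {\em sweep} of the skeleton is a vertex $u\in X$ together with an ordering of each sphere $S_i=\Sph(u,i)$ of $T$. The string of the sweep is a sequence of blocks. Block $i$ begins with $|S_{i+1}|$. It then goes through the sets $e\subseteq B\cup S_i\cup S_{i+1}$ that meet $S_i$ and have $|e|\le a$. For each, it writes the flag, and the code and twist of the bundle. The positions of the vertices fix both the order of these sets and the order within each set. The last block is the first one with $S_{i+1}=\emptyset$. The ordered code of the piece is its level, followed by the least string of a sweep.

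\begin{lem}\label{lem:codes}
Consider pieces, or bundles, with a given boundary size. Their codes are prefix-free and have length $O(n\log n)$. The code and twist determine an ordered object up to isomorphism, and can be computed in polynomial time. Given a string, we can find in polynomial time the object whose code is a prefix of it, if there is one.
\end{lem}
\begin{proof}
An active set meets at most two spheres, and these are consecutive. So a sweep records every active set exactly once. By induction, an ordered code can be parsed from left to right and determines the ordered object. The code and twist therefore do so too.

Each block has $O(1)$ letters. Each vertex belongs to exactly one of the nested cores and accounts for $O(\log n)$ bits. This gives the length bound.

To compute a code, first compute the codes and twists of the children. Then try each ordering of $B$ and each root $u$. Block $i$ depends only on the orderings of $S_i$ and $S_{i+1}$. So we can minimize one block at a time, remembering which orderings of the last sphere attain the minimum.

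To decode, parse the string, giving up on an entry with no pieces or once more than $n$ vertices are needed. Then check that the result is an object with the parsed code.
\end{proof}

By Lemma~\ref{lem:top}, this gives a code to each class in $\G_n$.

\section{Computing $|\C_x|$}\label{sec:count}

Fix $x$. With its trailing zeros, it has at most $|x|+1$ distinct suffixes. Let $y$ be one of them, or the symbol $\infty$, which exceeds every code. A permutation $\pi$ of the boundary {\em fixes} an ordered object if it extends to an automorphism.

For each boundary size, we will compute the following numbers, separately for pieces and for bundles:
\[
M(y,\pi,\tau)=\#\{\text{isomorphism classes of ordered objects with state $\tau$ and code less than $y$, fixed by $\pi$}\}.
\]
There are polynomially many of them. We proceed by induction on size. Bundles of size $m$ are counted using pieces of size at most $m$, and pieces of size $m$ using bundles of size less than $m$.

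Each code is less than, a prefix of, or greater than each suffix of $x$. Put two codes in the same {\em cell} if they behave alike for every suffix. The cells are $O(|x|+1)$ intervals. A cell is {\em exact} if its codes are prefixes of some suffix. It then holds a single code, whose object we can find by Lemma~\ref{lem:codes}. Every other cell lies between two consecutive suffixes, or beyond the first or last one. Subtracting values of $M$, and correcting for the exact cells, therefore gives the number of ordered objects in each cell that have state $\tau$ and are fixed by $\pi$.

\subsection{Reduction to counting pieces}

\begin{lem}\label{lem:bundles}
Given $M$ for pieces of size at most $m$, we can compute $M$ for bundles of size $m$ in polynomial time.
\end{lem}
\begin{proof}
We first count, by state, the bundles fixed by $\pi$ whose pieces all lie in one given cell. The permutation $\pi$ acts on the classes of ordered pieces in the cell, and a fixed bundle is a multiset of its cycles.

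We know how many classes of each state are fixed by each power of $\pi$. M\"obius inversion gives the number that lie on cycles of length exactly $d$. The state of the union of such a cycle is determined by $\pi$, $d$ and the state of any one member. So we know the number $A_\tau$ of cycles whose union has state $\tau$. There are $\binom{A_\tau+j-1}{j}$ ways to choose $j\geq1$ of them with repetition. A dynamic program over the states $\tau$ combines these choices.

Now process the cells in increasing order. Keep the state of the part of the bundle chosen so far. For each of the $O(1)$ orderings of the boundary, also keep the status of the comparison of the ordered code with $y$. This is ``less'', ``greater'', or the position reached in $y$.

In an exact cell, we try all the polynomially many vectors of multiplicities that are fixed by $\pi$. In any other cell, an empty choice changes nothing. A nonempty choice decides every pending comparison, in a way that depends only on the cell. At the end we read the final $0$, and count the bundles for which some ordering has status ``less''.
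\end{proof}

\subsection{Reduction to a search for patterns}

We now count pieces, for a fixed boundary $B$, level $t$ and threshold $y$. By Lemma~\ref{lem:skeleton} we may count skeletons valid for $t$ instead. If $y=\infty$, or if the bits of $t$ already decide the comparison with $y$, we count all of these skeletons or none, and use an empty list of patterns below. So assume that $y$ begins with the bits of $t$.

The {\em color} of a letter on an ordered set consists of its flag, the state of its bundle, the cell of the bundle's code, and, if that cell is exact, the twist. Reordering the set changes the color in a determined way. There are polynomially many colors. By induction, we know how many letters of each color are fixed by each permutation. Replacing letters by their colors turns a skeleton into a {\em colored} skeleton, which still determines the profile.

For a nonempty connected set $K$ in $T$, the {\em window} on $K$ consists of the vertices $K\cup N(K)\cup B$ and the colors of the active sets that meet $K$. Neighborhoods are taken in $T$. An isomorphism of windows preserves $K$ and the colors, and fixes $B$ pointwise.

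\begin{lem}\label{lem:patterns}
In polynomial time we can list windows, called {\em patterns}, such that a skeleton valid for $t$ has code less than $y$ if and only if it has a window isomorphic to a pattern. Each pattern has degree at most $w$ and satisfies $|N(K)|\le w$. The list is closed under permutations of $B$.
\end{lem}
\begin{proof}
The code is less than $y$ exactly when, for some ordering of $B$, some sweep and some $i$, blocks $0,\ldots,i-1$ agree with $y$ and block $i$ is less than what follows in $y$.

For each $i<n$, parsing $y$ determines the first $i$ blocks, if they exist, and hence their colors. Block $i$ has $O(1)$ letters, and their colors decide its comparison with the rest of $y$. So try all values $|S_{i+1}|\le w$ and all colors for block $i$. Keep the choices for which the comparison gives ``less'', the degree is at most $w$, and $S_0,\ldots,S_{i+1}$ really are the spheres around the root. Each gives a pattern with $K=S_0\cup\cdots\cup S_i$. Do this for every ordering of $B$.

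A sweep as above yields a window isomorphic to one of these patterns. Conversely, a window records every active set that meets $K$. So an isomorphism from a pattern to a window carries the $S_j$ to the first spheres around the image of the root. Their orderings extend to a sweep whose string is less than $y$.
\end{proof}

\subsection{Searching for patterns with polynomially many states}\label{sec:signature}

We will assemble skeletons from smaller parts. Let $a_1$ be the constant of Lemma~\ref{lem:closure} for treewidth $k_1$.

A {\em fragment} $F$ has a nonempty set $H$ of {\em inner} vertices, an ordered set $\partial$ of at most $a_1$ {\em terminals}, and the set $B$. It has a letter on each subset of $H\cup\partial\cup B$ that meets $H$ and has at most $a$ elements. Its graph $T_F$ joins two vertices of $H\cup\partial$ that lie in a common active set. We require that $H$ is connected, that $N(H)=\partial$, and that $T_F$ has degree at most $w$ and treewidth at most $k_1$.

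Expansions and profiles are defined as before, with boundary $\partial\cup B$ and with $H$ in place of $X$. Windows are defined for connected sets $K\subseteq H$. A valid skeleton is a fragment with no terminals. We only consider fragments whose expansion has size at most the size $m$ currently being counted.

The profile of a colored fragment can be computed in polynomial time. For each $i$, replace every bundle by the built-in graph of the right type. The result has bounded treewidth, so Fact~\ref{fact:types} applies.

We can {\em extend} a colored fragment by adding new vertices and coloring sets that avoid $H$. Two colored fragments with the same terminals are {\em equivalent} if they have the same profile and, whenever they are extended in the same way, both results contain a pattern or neither does. Replacing part of a fragment by an equivalent part gives an equivalent fragment. Equivalence is also preserved by permuting the terminals and $B$.

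\begin{lem}\label{lem:signature}
Each colored fragment can be assigned a {\em signature}, such that fragments with equal signatures are equivalent. There are polynomially many signatures, and equality of signatures can be tested in polynomial time.
\end{lem}
\begin{proof}
A {\em subpattern} is a window inside a pattern, on a connected subset of its set $K$ with at most $w+a_1$ neighbors. A connected set is determined by its neighborhood and one of its vertices. So there are polynomially many subpatterns.

Let $U_0$ be the set of inner vertices adjacent to a terminal. Let $\mathcal K$ be the family of sets $K\subseteq H$ that meet $U_0$ and whose window is isomorphic to a subpattern. Put $U=U_0\cup\bigcup\mathcal K$. The {\em fringe} consists of $U\cup N(U)\cup\partial\cup B$, with $U$ distinguished, and the colors of the active sets that meet $U$.

The signature consists of the profile, a bit saying whether the fragment itself contains a pattern, and the fringe up to isomorphisms fixing $\partial\cup B$ pointwise. The degree is bounded apart from the named vertices of $B$. So we can find $\mathcal K$ and compare signatures using Fact~\ref{fact:luks}.

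\medskip\noindent{\em Equal signatures imply equivalence.}
Let $F,F'$ have equal signatures, and suppose an extension of $F$ contains a pattern on the set $K$. If $K\subseteq H$, the bit shows that $F'$ contains a pattern.

Otherwise, each component of $K\cap H$ meets $U_0$ and has its neighbors in $N(K)\cup\partial$. It therefore belongs to $\mathcal K$, and so $K\cap H\subseteq U$. An active set that meets both $K$ and $H$ either meets $K\cap H$, or contains a terminal and an inner vertex. In both cases it meets $U$.

Take the isomorphism of fringes, and extend it by the identity outside $H$. The image of $K$ has its inner vertices in the set $U$ of $F'$, so the same statement about active sets holds for it. Hence this map carries the window on $K$ to an isomorphic window in the extension of $F'$.

\medskip\noindent{\em There are few fringes.}
Choose a minimal subfamily $K_1,\ldots,K_p$ of $\mathcal K$ with the same union. Each $K_j$ has a vertex $z_j$ lying in no other member. Each has at most $d=w(w+a_1)$ edges leaving it.

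We bound $p$ by the anti-isolation argument. Fix $u\in U_0$, and join a new vertex $z$ to all the $z_j$. Now at most $d+1$ edges leave each $K_j$. By Fact~\ref{fact:cuts}, every $K_j$ containing $u$ lies in one of $4^{d+1}$ sets that avoid $z$ and have at most $d+1$ leaving edges. The edge $z_jz$ leaves that set. So at most $(d+1)4^{d+1}$ of the $K_j$ contain $u$. Since $|U_0|\le a_1w$, we have $p=O(1)$.

Put $Z=\partial\cup U_0\cup N(U_0)\cup\bigcup_jN(K_j)$, a set of bounded size. Let $Q$ be a component of $U\setminus Z$. It meets some $K_j$ and avoids $N(K_j)$, so it lies in $K_j$. Its neighborhood is a nonempty subset of $Z$. Thus there are at most $w|Z|$ such components. The window on each is isomorphic to a window with at most $|Z|$ neighbors inside a pattern, which leaves polynomially many choices.

The fringe is determined by these $O(1)$ windows, their attachments to $Z$, the set $Z\cap U$, and the colors of $O(1)$ subsets of $Z\cup B$.
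\end{proof}

\subsection{Counting skeletons up to isomorphism}\label{sec:burnside}

A {\em symmetric fragment} is a pair $(F,g)$. Here $F$ is a fragment, with actual letters, and $g$ is a permutation of $H\cup\partial\cup B$ that preserves each of the three sets and preserves the letters. Isomorphisms of such pairs fix $\partial\cup B$ pointwise and commute with $g$.

The {\em mass} of a set of isomorphism classes of pairs is $\sum1/|\Aut(F,g)|$. Equivalently, for $|H|=h$, it is the number of pairs on the inner vertex set $\{1,\ldots,h\}$, divided by $h!$.

Let $F$ be a skeleton with $h$ inner vertices. It has $h!/|\Aut(F)|$ labeled copies. If $\pi$ fixes $F$, each copy has $|\Aut(F)|$ permutations $g$ extending $\pi$, and otherwise it has none. This gives the form of Burnside's lemma that we need:
\begin{equation}\label{eq:burnside}
\text{the pairs $(F,g)$ with $g|_B=\pi$ have total mass $1$ if $\pi$ fixes $F$, and $0$ otherwise.}
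\end{equation}

Let $\lambda$ be the least length of a cycle of $g$ on $H$. Let $\Omega$ be the set of inner vertices on cycles of that length. The {\em sort} of $(F,g)$ consists of the equivalence class of the colored fragment, the restriction of $g$ to $\partial\cup B$, and the numbers $|H|$, $\lambda$ and $|\Omega|$.

\begin{lem}\label{lem:mass}
In polynomial time we can compute a list of entries, each specifying a sort by means of a colored fragment and carrying a rational weight. The weights of the entries of each sort add up to the mass of that sort.
\end{lem}
\begin{proof}
We use induction on $|H|$.

\medskip\noindent{\em Cutting along an orbit.}
Let $(F,g)$ be a symmetric fragment. Choose $v\in\Omega$, let $O$ be its cycle, and put $C=\cl_{k_1}(\partial\cup O)\setminus\partial$, computed in $T_F$. Then $g$ preserves $C$, and $|C|=O(\lambda)$ by Lemma~\ref{lem:closure}. Each component of $H\setminus C$ has at most $a_1$ neighbors, at least one of them in $C$. With these neighbors as terminals, it is a smaller fragment.

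Since degrees are bounded, there are $O(\lambda)$ such components. For the same reason there are $O(\lambda)$ active sets that meet $C$ and lie in $C\cup\partial\cup B$. Call these sets {\em central}.

Every cycle of $g$ on $C$ has length at least $\lambda$. If $g^d$ preserves a central set, it permutes a nonempty set of at most $a$ vertices of $C$, so $d\ge\lambda/a$. Likewise, if $g^d$ preserves a component, then $d\ge\lambda/a_1$. Consequently $g$ has only $O(1)$ orbits on $C$, on the central sets, and on the components.

\medskip\noindent{\em Presentations.}
A {\em presentation} of $(F,g)$ consists of the following choices.
\begin{itemize}
\item The vertex $v\in\Omega$.
\item An order of the cycles of $g$ on $C$, with a starting vertex in each, beginning with $v$.
\item An order of the orbits of components, a component $F_j$ in the $j$th orbit, and an order of the terminals of each $F_j$.
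\end{itemize}
Let the cycles have lengths $\lambda_1,\ldots,\lambda_p$. Let the orbits of components have lengths $d_1,\ldots,d_{p'}$, and let $F_j$ have $b_j$ terminals. The number of presentations with the given $v$ is
\[
\nu=(p-1)!\;p'!\;\prod_{i=2}^{p}\lambda_i\;\prod_{j=1}^{p'}d_j\,b_j!.
\]
Give each of them weight $1/(|\Omega|\nu)$. The presentations of $(F,g)$ then have total weight $1$. So we may compute masses by summing over presented pairs with these weights.

A presentation names every vertex of $C$. Its {\em scheme} records, in terms of these names, the permutation $g$ on $C\cup\partial\cup B$, the central sets and their colors, the numbers $d_j$, and the tuples of terminals of the $F_j$. There are $O(1)$ orbits of each kind, so we can list a polynomial number of candidate schemes that includes all actual ones.

A presented pair with a given scheme is determined by the following independent data.
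\begin{enumerate}
\item For each orbit of central sets, of length $d$, a letter on one fixed member. The letter has the prescribed color and is fixed by $g^d$.
\item For each $j$, a symmetric fragment $(F_j,g_j)$, where $g_j$ agrees with $g^{d_j}$ on its terminals and on $B$.
\end{enumerate}
To rebuild the pair, move the letters around their orbits. Attach $d_j$ copies of $F_j$ along the successive images under $g$ of its terminals and of $B$. Let $g$ move each copy to the next, and the last to the first by $g_j$.

An automorphism of the presented pair fixes $C$ pointwise and commutes with $g$. So the automorphism group is $\prod_j\Aut(F_j,g_j)$, and masses multiply.

Such data give a presented pair exactly when the result is a fragment, $C=\cl_{k_1}(\partial\cup O)\setminus\partial$, and the first cycle has least length. The first two conditions are CMSO statements about the expansion, with $H$, $C$ and $O$ marked. The interiors of the copies of $F_j$ avoid $C$ and $O$. So these conditions depend on the $F_j$ only through their profiles.

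The inner cycles in the copies of $F_j$ are those of $g_j$, lengthened by the factor $d_j$. Thus the third condition, and the values of $\lambda$ and $|\Omega|$, depend only on the scheme and the sorts of the $(F_j,g_j)$. The same is true of the equivalence class of the result, as we see by replacing one copy at a time.

\medskip\noindent{\em The recurrence.}
Go through all schemes, and all choices of one earlier entry for each $j$ with the required boundary permutation. Assemble the colored fragment. Test its size, degree and treewidth, and then the remaining conditions above.

If it passes, create an entry. Its weight is the product of the numbers of letters in item 1 and the weights of the chosen entries, divided by $|\Omega|\nu$. By the discussion above, the new entries have the correct total weight in every sort.

Finally, merge entries that have the same signature, boundary permutation, $|H|$, $\lambda$ and $|\Omega|$, adding their weights. By Lemma~\ref{lem:signature}, merged entries have the same sort, and the list stays of polynomial length.

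If $W=\poly(n)$ bounds $|\Omega|\nu$, then by induction the denominators divide $(W!)^{|H|}$. All weights are nonnegative and at most $2^{\poly(n)}$. So all numbers have polynomially many bits.
\end{proof}

\paragraph{Putting things together.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
To compute $M(y,\pi,\tau)$ for pieces, apply Lemma~\ref{lem:mass} for each level $t$. Select the entries that have no terminals, have boundary permutation $\pi$, are valid for $t$, give state $\tau$, and have code less than $y$. By Lemmas~\ref{lem:skeleton} and~\ref{lem:patterns}, these conditions depend only on the sort and can be tested on the entry. By~\eqref{eq:burnside}, the selected weights add up to the required number of pieces of level $t$.

Alternating this step with Lemma~\ref{lem:bundles} fills in all values of $M$ in polynomial time.

Now consider bundles of size $n$ with empty boundary. The state of such a bundle says whether $Y_1,\ldots,Y_\Lambda$ are empty and whether $\varphi$ holds. By Lemma~\ref{lem:top}, summing $M$ over the states where both are true gives $|\C_x|$ for $y=x$, and $|\G_n|$ for $y=\infty$. Membership in $\G_n$ is decidable by Facts~\ref{fact:types} and~\ref{fact:tw}. Lemmas~\ref{lem:reduction} and~\ref{lem:codes} complete the proof.
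\end{proof}

\subsection{Directed graphs over large alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Separations, distances and treewidth now refer to the underlying graph. Types take directions into account but ignore symbols. The flag on an ordered pair records which of the two arcs are present, so reversing the pair acts on the flag. The flag on a single vertex also contains its symbol, written in $\lceil\log_2q\rceil$ bits. Codes have length $O(n\log(nq))$.

Only one step needs attention, namely the bound on the number of colors. Divide the symbols into cells by comparing them with the suffixes of $x$, exactly as we did for codes. In a color, record the cell of the symbol in place of the symbol. There are $O(|x|+1)$ cells, and each is an interval whose size is found by a subtraction.

Colors still decide all comparisons with suffixes of $x$, and we still know how many letters of each color are fixed by each permutation. Apart from determining profiles, this is all that Lemmas~\ref{lem:patterns}--\ref{lem:mass} require of them.
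\end{proof}

\section{Encodings of exactly minimum length}\label{sec:enc}

An encoding of $\G_n$ by strings of a common length needs at least $\lceil\log_2|\G_n|\rceil$ bits. Writing the index minus one in binary attains this.

\begin{cor}
Let $\G_n$ be as in Theorem~\ref{thm:main}, and nonempty. Given $n$, the graphs in $\G_n$ can be encoded in exactly $\lceil\log_2|\G_n|\rceil$ bits, and decoded up to isomorphism, in deterministic polynomial time. This applies to every minor-closed class that omits some planar graph, and to every CMSO-definable subclass of such a class.
\end{cor}
\begin{proof}
Only the last sentence needs proof. Such a class has bounded treewidth~\cite{RS5} and finitely many excluded minors~\cite{RS20}. Containing a fixed minor is expressible in CMSO.
\end{proof}

Examples are cacti, outerplanar graphs, series-parallel graphs, graphs of pathwidth at most $k$, and graphs with a feedback vertex set of size at most $k$.

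\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Can the running time be improved to $f(k,\varphi)\,n^{O(1)}$, with an absolute exponent? We lose this in the number of states, and again in the number of fringes.
\item Can graphs of bounded clique-width be indexed up to isomorphism? Extreme minimum cuts also exist for cut-rank, but our skeletons rely on small vertex separators.
\item Can the graphs with no $K_t$ minor be indexed up to isomorphism, for every fixed $t$?
\end{enumerate}

\appendix
\section{Graphs that look the same everywhere are thin}\label{sec:thin}

We prove Lemma~\ref{lem:thin}. Put $K=\Delta^{s+1}$ and $C=9(k_1+1)K^2$. Choose $J$ with $1.001^J>C$. Let $m_j=1000^{j+1}s$ for $0\le j\le J$, and let $r=4m_J$.

If $T$ has diameter less than $2r$, its size is bounded and we are done. So assume that its diameter is at least $2r$. For $i\le r$, the number $\beta(i)=|\Ball(y,i)|$ is the same for all $y\in Y$, and $\beta(i)>i$. A ball of radius $s$ has at most $K$ vertices, so $|V(T)|\le K|Y|$.

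\paragraph{Step 1: balls grow linearly.}
We show that $\beta(i)\le Ci$ for $1\le i\le m_J$. Let each $y\in Y$ send one unit of flow to each vertex of $\Ball(y,i)$, divided equally among the shortest paths. The {\em load} of a vertex is the amount of flow on paths that contain it. The total load is at most $|Y|\beta(i)(i+1)$.

For $y\in Y$, the load on $\Ball(y,s)$ is determined by the $(s+2i)$-view of $y$. It is therefore the same for all $y$. Every vertex lies in at least one and at most $K$ of these balls. Hence every vertex has load at most $K\beta(i)(i+1)$.

Let $\mu=\lfloor\beta(i)/2\rfloor$. By Fact~\ref{fact:tw}, removing a set $Z$ of at most $(k_1+1)K|Y|/\mu$ vertices leaves components of at most $\mu$ vertices. At least half of the flow from each $y$ meets $Z$. Thus
\[
\frac{|Y|\beta(i)}2\le\frac{(k_1+1)K|Y|}{\mu}\cdot K\beta(i)(i+1).
\]
So $\mu\le2(k_1+1)K^2(i+1)$, and $\beta(i)\le2\mu+1\le Ci$.

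\paragraph{Step 2: at some scale there are only two directions.}
The ratio $\beta(m_j)/m_j$ lies between $1$ and $C$, so it cannot grow by a factor of more than $1.001$ at each of $J$ steps. Hence for some $m=m_j$ and $m'=m_{j+1}=1000m$ we have $\beta(m')\le1001\,\beta(m)$. Call a ball of radius $m$ centered in $Y$ {\em small}. Then no ball $\Ball(y,m')$ with $y\in Y$ contains $1002$ disjoint small balls.

Put $L=500m$ and $\delta=82m$. We claim that every sphere $\Sph(v,L)$ is covered by two sets of diameter at most $\delta$, with distances measured in $T$.

Choose $y\in Y$ within distance $s$ of $v$. There is a shortest path $P=p_{-m'},\ldots,p_{m'}$ with $p_0$ within distance $s$ of $y$. This holds for some vertex of $Y$ because the diameter is large. It then holds for all of them, because it can be seen in the $r$-view.

Along any shortest path, take points spaced $2m+2s+1$ apart, and move each to a vertex of $Y$ within distance $s$. The small balls around these vertices are disjoint. Do this on the part of $P$ with $|i|\le m'-m-2s$. Since $m\ge1000s$, we get at least $997$ disjoint small balls inside $\Ball(y,m')$, all within distance $m+s$ of $P$.

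Suppose that some $z\in\Sph(v,L)$ has distance at least $20m$ from $P$. The first $9m$ steps of a shortest path from $z$ to $P$ give five more disjoint small balls, all within distance $11m$ of $z$. They lie in $\Ball(y,m')$ and miss the earlier ones. This is a contradiction.

So $z$ is within distance $20m$ of some $p_i$, and $|i|$ differs from $L$ by at most $20m+2s$. Therefore $z$ is within distance $41m$ of $p_L$ or of $p_{-L}$. This proves the claim.

\paragraph{Step 3: all spheres are small.}
Fix $u$, and let $h(z)$ be the distance from $u$ to $z$. Note that $L\ge6\delta$. Split $\Sph(u,L)$ into two sets of diameter at most $\delta$. Starting from either one, called $Z_1$, define a sequence as follows. While $Z_j$ is nonempty, choose $v_j\in Z_j$ and put
\[
Z_{j+1}=\{z\in\Sph(v_j,L):h(z)\ge h(v_j)+L-2\delta\}.
\]
The sphere $\Sph(v_j,L)$ contains a vertex with $h=h(v_j)-L$. Of the two sets that cover the sphere, one contains this vertex and so misses $Z_{j+1}$. Hence $Z_{j+1}$ lies in the other, and has diameter at most $\delta$.

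Suppose that a shortest path from $u$ passes through $Z_j$ and continues for at least $L+\delta$ more steps. Its distance from $v_j$ is at most $\delta$ at $Z_j$, and at least $L$ after those steps. So it meets $\Sph(v_j,L)$ after at least $L-\delta$ steps. At that point $h\geq h(v_j)+L-2\delta$, so the path meets $Z_{j+1}$.

It follows that every $z$ with $h(z)\ge L$ is within distance $L+2\delta\le2L$ of some $v_j$ in one of the two sequences. In each sequence, $h(v_{j+1})\ge h(v_j)+2L/3$. So for a given $i$, at most seven members of each sequence have $|h(v_j)-i|\le2L$.

Thus $\Sph(u,i)$ is covered by at most $14$ balls of radius $2L$. This also holds for $i<L$, using the ball around $u$. Since $L\le r$, the sphere has at most $14\Delta^{2r+1}$ vertices. Taking $w=14\Delta^{2r+1}$ also covers the case of diameter less than $2r$. \qed

\end{document}
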